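\documentclass[11pt]{article}

\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\scshape\Large}{\thesection}{1em}{}
\titleformat{\subsection}{\scshape\large}{\thesubsection}{1em}{}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\dist}{\overset{d}{=}}
\newcommand{\convdist}{\xrightarrow{d}}
\newcommand{\convprob}{\xrightarrow{\mathbb{P}}}
\newcommand{\king}{\textup{\textsc{Kingman}}}

\title{\scshape Kingman's coalescent on a random graph\\ is a stopped Kingman coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
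In the Kingman coalescent on a graph, two rooted trees may merge only when their roots are adjacent. Addario-Berry, Atamanchuk and Kaye proved that on $G_{n,p}$ the final number of trees, $C_{n,p}$, has a limit in distribution as $n\to\infty$, and that this limit is concentrated around $2(1-p)/p$ when $p$ is small. We give a short, self-contained proof of their theorem. We show that the final forest has exactly the law of the ordinary continuous-time Kingman coalescent at time $t=-\log(1-p)$. Two elementary differential inequalities then give $\ex|C_{n,p}-m|\le\sqrt{m+1}$ for all $n$ and $p$, where $m=2n/(2+nt)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Definitions and results}

Let $G$ be a graph on $[n]$. The \emph{Kingman coalescent on $G$}, introduced by Addario-Berry, Atamanchuk and Kaye \cite{AAK} and denoted $\king(G)$, is the following sequence $(f_i)_{i\ge0}$ of rooted spanning forests. In $f_0$ every vertex is a root. Given $f_i$, pick a uniformly random edge among the edges of $G$ that join two roots, and give it a uniformly random orientation $(u,v)$. Adding this edge produces $f_{i+1}$, in which $u$ is a child of $v$ and is no longer a root. The process halts once no two roots are adjacent in $G$. Its last forest is the \emph{Kingman forest} $F(G)$.

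Write $C_{n,p}$ for the number of trees of $F(G_{n,p})$, where $G_{n,p}$ is the Erd\H{o}s--R\'enyi random graph. The purpose of this note is to give a simple proof of the main theorem of \cite{AAK}.

\begin{theorem}[{\cite[Theorem 1.1]{AAK}}]\label{thm:trees}
There are almost surely finite random variables $C_p$, for $p\in(0,1)$, with the following properties.
\begin{enumerate}
\item For each fixed $p$, as $n\to\infty$, $C_{n,p}\convdist C_p$ and $\ex[C_{n,p}]\to\ex[C_p]$.
\item As $p\to0$, $\frac{p}{2(1-p)}C_p\convprob1$ and $\frac{p}{2(1-p)}\ex[C_p]\to1$.
\end{enumerate}
\end{theorem}

The same proof gives the companion result in which $p$ varies with $n$.\footnote{The normalizing factor in \cite[Theorem 1.2]{AAK} is misprinted as $\frac{1-p}{2p}$. We use the intended one, which appears in Lemma 4.2 of that paper.}

\begin{theorem}[{\cite[Theorem 1.2]{AAK}}]\label{thm:smallp}
If $p=p(n)\to0$ and $np\to\infty$, then $\frac{p}{2(1-p)}C_{n,p}\convprob1$ and $\frac{p}{2(1-p)}\ex[C_{n,p}]\to1$.
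\end{theorem}

Behind both theorems is an estimate that holds for all values of the parameters.

\begin{theorem}\label{thm:estimate}
Let $n\ge1$ and $p\in(0,1)$, and put $t=-\log(1-p)$ and $m=2n/(2+nt)$. Then
\[
m\le\ex[C_{n,p}]\le m+1
\qquad\text{and}\qquad
\ex|C_{n,p}-m|\le\sqrt{m+1}.
\]
\end{theorem}

\subsection{Outline of the sections}

Section \ref{sec:background} describes earlier work. In Section \ref{sec:clock} we build the graph and its Kingman forest from one family of Poisson clocks, which identifies $C_{n,p}$ with the value $N_t$ of a pure death chain. Section \ref{sec:trees} derives the three theorems from this and from one estimate on $N_t$, proved in Section \ref{sec:bound}. Sections \ref{sec:structure} and \ref{sec:questions} contain further consequences and are not needed for the proofs.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. The symbols $\dist$, $\convdist$ and $\convprob$ stand for equality in law, convergence in law and convergence in probability, and $a\sim b$ means that $a/b\to1$. Logarithms are natural.

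\section{Background and motivations}\label{sec:background}

The only earlier proof of Theorem \ref{thm:trees} that we know is the one in \cite{AAK}. It queries uniformly random pairs of vertices, and a separate Bernoulli variable tells whether each pair is an edge. One must then keep track of the pairs of roots already found to be non-adjacent. Their number performs a walk with truncated geometric gains and hypergeometric losses, and most of the proof consists of distributional, monotonicity and tail estimates for this walk.

We also query random pairs, but in continuous time, and we declare a pair to be an edge exactly when it is queried before a fixed deadline. No non-edge is revealed before the deadline, so the number of roots is a Markov chain on its own. We have not seen the resulting identity, Lemma \ref{lem:clock}, stated elsewhere. Its closest antecedent is in \cite[Section 5]{AAK}, where $F(G_{n,p})$ is related to $\king(K_n)$ conditionally on the number of trees.

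The other ingredients are familiar. Running a greedy process with exponential clocks is a standard device; see \cite{BJL} for an example on random graphs. The continuous-time coalescent, its death chain, and the independence of that chain from the sequence of mergers are due to Kingman \cite{Kingman}; for the forest-valued version see \cite{Addario}. It is classical that about $2/t$ blocks remain at a small time $t$ \cite{Griffiths,Berestycki}. Bounding the mean number of blocks by the forward equation and Jensen's inequality is also a standard argument, and estimates related to Lemma \ref{lem:moments} appear in \cite[Section 2.1]{BRSS} and \cite[Lemma A.8]{McNulty}. None of these results is assumed in the proofs of our theorems.

\section{The clock process}\label{sec:clock}

\subsection{Definition and a distributional identity}

Give each unordered pair of vertices in $[n]$ a clock that rings at the points of a rate one Poisson process, independently of the other clocks. Each ring carries an independent, uniformly random orientation of the pair. Define rooted forests $(F_t)_{t\ge0}$ as follows. In $F_0$ every vertex is a root. When a clock rings with orientation $(u,v)$, make $u$ a child of $v$ if both are currently roots, and otherwise do nothing. Let $N_t$ be the number of trees of $F_t$, and let $G_t$ be the graph on $[n]$ whose edges are the pairs that have rung by time $t$.

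\begin{lemma}\label{lem:clock}
Let $p\in(0,1)$ and $t=-\log(1-p)$. Then $G_t\dist G_{n,p}$ and, for each graph $G$ on $[n]$, the law of $F_t$ given $G_t=G$ is that of $F(G)$. In particular, $C_{n,p}\dist N_t$.
\end{lemma}

\begin{proof}
The pairs ring by time $t$ independently, each with probability $1-e^{-t}=p$, so $G_t\dist G_{n,p}$. Since a non-root never becomes a root,
\begin{equation}\label{eq:key}
\text{once a pair has rung, its two vertices are never again both roots.}
\end{equation}
In particular, only the first ring of each clock can change the forest.

Condition on $G_t=G$. This conditions each clock separately, so the first ringing times of the edges of $G$ are independent with a common continuous law, and the orientations are unaffected. Thus $F_t$ is obtained by scanning the edges of $G$ in uniformly random order, with independent uniform orientations, and keeping each edge that joins two roots when it is scanned.

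Pause the scan at its start, or just after an edge has been kept, and condition on the scan so far. The unscanned edges are still in uniformly random order. Let $A$ be the set of edges of $G$ that join two current roots. By \eqref{eq:key}, no edge of $A$ has been scanned. If $A$ is empty, no further edge is kept. Otherwise the next edge kept is the first edge of $A$ to be scanned, which is uniform in $A$ and uniformly oriented. This is the transition rule of $\king(G)$.
\end{proof}

\subsection{Root counts and monotonicity}

Now consider the clock process without any conditioning. Since the clocks are Poisson, $(F_t)_{t\ge0}$ is a Markov chain. When there are $k$ roots, exactly $\binom k2$ clocks can change the forest, and a ring of any of them removes one root. Hence $(N_t)_{t\ge0}$ is the Markov chain on $[n]$ with
\begin{equation}\label{eq:death}
N_0=n
\qquad\text{and jumps}\qquad
k\to k-1\ \text{ at rate }\binom k2 .
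\end{equation}

\begin{corollary}\label{cor:monotone}
For each $p\in(0,1)$ there are random variables $Z_1\le Z_2\le\cdots$ on a common probability space such that $Z_n\dist C_{n,p}$ for all $n$.
\end{corollary}

\begin{proof}
Let $t=-\log(1-p)$, and let $\xi_2,\xi_3,\dots$ be independent, with $\xi_k$ exponential of rate $\binom k2$. Use $\xi_k$ as the holding time of the chain \eqref{eq:death} at $k$. Started from $n$, the chain drops below $k$ at time $\xi_k+\dots+\xi_n$, so its value at time $t$ is
\[
Z_n=1+\big|\{k: 2\le k\le n,\ \xi_k+\dots+\xi_n>t\}\big| .
\]
This is nondecreasing in $n$, and $Z_n\dist C_{n,p}$ by Lemma \ref{lem:clock}.
\end{proof}

\section{The number of trees in $F(G_{n,p})$}\label{sec:trees}

We need a single estimate on the death chain. Its proof is in Section \ref{sec:bound}.

\begin{lemma}\label{lem:moments}
Let $n\ge1$ and $t>0$, and define $m$ by $\frac1m=\frac1n+\frac t2$. Then $m\le\ex[N_t]\le m+1$ and $\ex|N_t-m|\le\sqrt{m+1}$.
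\end{lemma}

Theorem \ref{thm:estimate} is the combination of Lemmas \ref{lem:clock} and \ref{lem:moments}. In the next two proofs $t=-\log(1-p)$, so that $t\sim p/(1-p)$ as $p\to0$.

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Fix $p$, take $(Z_n)$ from Corollary \ref{cor:monotone}, and set $C_p=\lim_n Z_n$. By monotone convergence, $\ex[C_{n,p}]\to\ex[C_p]$. Since $m\to2/t$ as $n\to\infty$, Theorem \ref{thm:estimate} and Fatou's lemma give
\begin{equation}\label{eq:limit}
\ex\Big|C_p-\frac2t\Big|\le\sqrt{\frac2t+1}.
\end{equation}
In particular $C_p$ is almost surely finite, and $C_{n,p}\convdist C_p$. This proves (i).

Multiplying \eqref{eq:limit} by $t/2$ shows that $\frac t2C_p\to1$ in $L^1$ as $p\to0$. Therefore $\frac{p}{2(1-p)}C_p\to1$ in $L^1$, which gives both parts of (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smallp}]
Here $t\to0$ and $nt\to\infty$, so $m\sim2/t\sim2(1-p)/p\to\infty$. By Theorem \ref{thm:estimate}, $C_{n,p}/m\to1$ in $L^1$, and both assertions follow.
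\end{proof}

The convergence $C_{n,p}/m\to1$ requires only that $m\to\infty$, so it also covers sparser graphs. For instance, if $p=c/n$ with $c>0$ fixed, then $C_{n,p}/n\to2/(2+c)$ in $L^1$.

\section{Structural properties of $F(G_{n,p})$}\label{sec:structure}

Lemma \ref{lem:clock} describes the whole forest. It recovers the coupling with $\king(K_n)$ that, together with Theorem \ref{thm:trees}, underlies the results on tree sizes and height in \cite[Section 5]{AAK}. We refer to that paper for those deductions.

\begin{corollary}
Let $(f_i)_{i\ge0}\dist\king(K_n)$, and let $C\dist C_{n,p}$ be independent of it. Then $F(G_{n,p})\dist f_{n-C}$.
\end{corollary}

\begin{proof}
The successive forests $f_0,\dots,f_{n-1}$ visited by the clock process form a copy of $\king(K_n)$. Given these forests, the holding times are independent exponentials with rates $\binom n2,\dots,\binom22$. The rates do not depend on the forests, so $N_t$ is independent of $(f_i)$. As $F_t=f_{n-N_t}$, the claim follows from Lemma \ref{lem:clock}.
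\end{proof}

\subsection*{The exact law of the number of trees}

Known formulas for the chain \eqref{eq:death} now apply to $C_{n,p}$. Substituting $e^{-t}=1-p$ into its transition probabilities, as given by Tavar\'e \cite{Tavare}, yields
\[
\prob(C_{n,p}=k)=\sum_{j=k}^n(-1)^{j-k}\,
\frac{(2j-1)\,(j+k-2)!}{k!\,(k-1)!\,(j-k)!}\,
(1-p)^{\binom j2}\prod_{i=0}^{j-1}\frac{n-i}{n+i}
\]
for $k\in[n]$. By dominated convergence, $\prob(C_p=k)$ is the same sum taken over all $j\ge k$, with the product omitted.

\section{Quantitative results on $N_t$}\label{sec:bound}

We bound the means of both $N_t$ and $1/N_t$ from above. The two bounds are nearly reciprocal, and this forces $N_t$ to be concentrated.

\begin{proof}[Proof of Lemma \ref{lem:moments}]
For any function $g$ on $[n]$, the forward equation of the finite chain \eqref{eq:death} reads
\begin{equation}\label{eq:forward}
\frac{d}{ds}\ex[g(N_s)]=\sum_{k=2}^n\prob(N_s=k)\binom k2\big(g(k-1)-g(k)\big).
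\end{equation}
First take $g(k)=1/k$. Since $\binom k2\big(\frac1{k-1}-\frac1k\big)=\frac12$, the right side is at most $\frac12$, and so
\begin{equation}\label{eq:reciprocal}
\ex\Big[\frac1{N_t}\Big]\le\frac1n+\frac t2=\frac1m .
\end{equation}
Jensen's inequality now gives $\ex[N_t]\ge m$.

Next we show that
\begin{equation}\label{eq:mean}
\ex[N_t]\le m+1 .
\end{equation}
This is trivial for $n=1$. For $n\ge2$, the function $y(s)=\ex[N_s-1]$ is positive, because $\prob(N_s=n)>0$. By \eqref{eq:forward} and Jensen's inequality,
\[
y'(s)=-\tfrac12\ex[N_s(N_s-1)]\le-\tfrac12\ex\big[(N_s-1)^2\big]\le-\tfrac12y(s)^2 .
\]
Thus $(1/y)'\ge\frac12$, so $1/y(t)\ge\frac1{n-1}+\frac t2\ge\frac1m$, which is \eqref{eq:mean}.

Finally, \eqref{eq:reciprocal} and \eqref{eq:mean} give
\[
\ex\bigg[\frac{(N_t-m)^2}{N_t}\bigg]=\ex[N_t]-2m+m^2\,\ex\Big[\frac1{N_t}\Big]\le(m+1)-2m+m=1 ,
\]
and the Cauchy--Schwarz inequality yields
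\[
\big(\ex|N_t-m|\big)^2\le\ex\bigg[\frac{(N_t-m)^2}{N_t}\bigg]\,\ex[N_t]\le m+1 .\qedhere
\]
\end{proof}

\section{Questions and future research}\label{sec:questions}

Let $H$ be any finite graph, and let $H_p$ be obtained by keeping each edge independently with probability $p$. If clocks are placed only on the edges of $H$, the proof of Lemma \ref{lem:clock} shows that the forest at time $-\log(1-p)$ has the law of $F(H_p)$. A merger lowers the number of trees and cannot lower the height. So, as $p$ grows, the number of trees of $F(H_p)$ decreases stochastically and its height increases stochastically. Our argument leaves two related questions unanswered.

\begin{enumerate}
\item Do the same comparisons hold when a specified edge is added to a deterministic graph? This is asked in \cite[Section 7]{AAK}, and the observation above is an averaged version of it.
\item For general $H$ the number of roots need not be a Markov chain. For which graphs $H$ is there an estimate as precise as Theorem \ref{thm:estimate}?
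\end{enumerate}

\end{document}
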